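\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{A}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{{\partial\Omega}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cp}{\operatorname{cap}}

\title{Viscous Hamilton-Jacobi Equations with State Constraints on Arbitrary Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stochastic control with state constraints leads to a viscous Hamilton-Jacobi equation whose solution is infinite on the boundary. For the Hamiltonian $|Du|^q$ with $1<q<2$, we determine all bounded domains on which the discounted problem is well-posed. With $p=q/(q-1)$, a solution exists if and only if a Wiener test for the $p$-capacity holds at every boundary point, and it is then unique if and only if $H^1_0\cap W^{1,p}=W^{1,p}_0$. The same two conditions make the ergodic problem well-posed. As part of the proof, we show for every $1<s<\infty$ that the logarithmic gradient of an invariant measure $m$ belongs to $L^s(m)$ whenever the drift does.
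\end{abstract}

\section{Introduction}

A stochastic control problem has \textit{state constraints} when the controller must keep the state inside a given domain $\Omega$ with probability one. Against Brownian noise, this takes a drift that is singular at the boundary. Lasry and Lions showed in \cite{LL} that, if $\Omega$ is smooth and the Hamiltonian is at most quadratic, the value function is the only solution of a viscous Hamilton-Jacobi equation that tends to $+\infty$ at $\B$.

The theory has since been extended in several directions. Boundary asymptotics for the gradient are obtained in \cite{PV}, and more general diffusions are treated in \cite{AT}. Recent contributions include an approach by backward SDEs \cite{LT} and gradient asymptotics in the superquadratic case \cite{N}. In \cite{LL}, existence comes from barriers built on the distance $d(x)$ to the boundary, and uniqueness comes from the fact that all solutions blow up at the same rate. Neither argument is available on a general domain. Indeed, the study of isolated and removable singularities in \cite{NV} indicates that both conclusions can fail.

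For the semilinear equation $\Delta u=u^q$, the corresponding questions have a long history. Existence of a solution blowing up at the boundary is equivalent to a Wiener test, by the work of Dhersin and Le Gall \cite{DLG} for $q=2$ and of Labutin \cite{La} in general. Marcus and V\'eron \cite{MV} gave a sufficient condition for uniqueness in terms of a fine topology. These works use the fact that a sum of nonnegative solutions is a supersolution, which is false for a gradient nonlinearity. We know of no characterization of the domains on which the problem of Lasry and Lions is solvable, or of those on which its solution is unique.

Our approach comes from mean field games with state constraints, as studied by Porretta and Ricciardi \cite{PR} and by Graber and Rosengartner \cite{GR}. We take two ideas from \cite{GR}. The first, which goes back to \cite{PR}, is that the density $m$ of the optimal process vanishes like $d^p$, fast enough for a value function to be a test function in the Fokker-Planck equation. The second, which adapts \cite{K}, is to obtain a priori estimates by comparison with a fixed control that respects the constraint. On a general domain we replace the relation $m\approx d^p$ by
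$$m^{1/p}\in W^{1,p}_0(\Omega),$$
and we compare with the controls $pD\varphi/\varphi$, where $\varphi\in W^{1,p}_0(\Omega)$.

To do this, we have to answer a question about the equation $\Delta m+\nabla\cdot(bm)=0$ for probability measures: does $b\in L^s(m)$ imply $Dm/m\in L^s(m)$? This is true for $s=2$ \cite{BR} and false for $s=1$ \cite{BPS}. For other exponents, the results known to us require more of the drift, such as bounds on its derivatives (see \cite{MPR} and \cite[Chapter 3]{BKRS}).

This article settles the three questions raised above. Theorem \ref{T:exist} shows that the discounted and ergodic problems are solvable exactly when the Wiener test A\ref{A:W} holds. Theorems \ref{T:uniq} and \ref{T:nonuniq} show that the solution of the discounted problem is then unique exactly when the Sobolev space condition A\ref{A:S} holds. For the ergodic problem we prove that A\ref{A:S} implies uniqueness, and we do not address the converse. In particular, both problems are well-posed on every bounded domain that is regular for the Laplacian. Theorem \ref{T:FP} answers the question on Fokker-Planck equations positively for all $1<s<\infty$.

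We also borrow from harmonic analysis and potential theory. Our barriers use an inequality for iterated potentials from \cite{HMV,KV}. The proof of Theorem \ref{T:FP} is a good-$\lambda$ argument in the manner of \cite{CF}. The weight $m$ need not be doubling, and the new observation is that the equation itself supplies doubling at the points and scales where it is needed.

The rest of the introduction fixes notation, states the problem and the two conditions, and gives examples. Section \ref{S:pot} contains three lemmas on potentials. Section \ref{S:HJ} constructs the maximal solution and shows where it blows up. Section \ref{S:FP} treats the Fokker-Planck equation, and Section \ref{S:AP} contains the a priori estimates. The existence and uniqueness theorems are stated and proved in Section \ref{S:main}.

\subsection{Notation \& Preliminaries}

Throughout, $n\ge2$, $\Omega\subset\R^n$ is a bounded domain (an open connected set), $f\in L^\infty(\Omega)$, and
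$$1<q<2,\qquad p=\frac q{q-1}>2 .$$
Thus $(p-1)q=p$ and $(p-1)(q-1)=1$. We put $r_k=2^{-k}$ and fix smooth domains $\Omega_1\subset\subset\Omega_2\subset\subset\cdots$ with union $\Omega$. We write
$$\cS(\Omega)=\bigcap_{s<\infty}W^{2,s}_{loc}(\Omega)\subset C^1(\Omega),\qquad \cH[v]=-\Delta v+|Dv|^q .$$
Solutions, subsolutions and supersolutions belong to $\cS(\Omega)$ and satisfy their equation or inequality a.e. Functions in $W^{1,s}_0(\Omega)$ are extended by zero, and Sobolev functions are evaluated at Lebesgue points. The letters $C$ and $c$ denote positive constants whose values may vary.

\begin{definition}
For $E\subset\R^n$, $\cp_s(E)$ is the infimum of $\|\psi\|^s_{W^{1,s}(\R^n)}$ over all $\psi$ with $\psi\ge1$ in a neighborhood of $E$. A property holds $s$-q.e.\ if it holds off a set of zero $s$-capacity, and $E$ is polar if $\cp_2(E)=0$. The Wolff potential of a measure $\sigma\geq0$ is
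$$\mathbf W\sigma(x)=\int_0^1\big(r^{p-n}\sigma(B(x,r))\big)^{q-1}\frac{dr}r .$$
\end{definition}

\subsection{The PDE \& Its Interpretation}

We study the problem
\begin{equation}\label{E:main}
\begin{cases}-\Delta u+|Du|^q+\lambda u+\rho=f,&x\in\Omega,\\ u(x)\to+\infty,&x\to\B .\end{cases}
\end{equation}

\begin{definition}
In the discounted problem, $\lambda>0$ is given, $\rho=0$, and the unknown is $u\in\cS(\Omega)$. In the ergodic problem, $\lambda=0$ and the unknown is $(u,\rho)\in\cS(\Omega)\times\R$.
\end{definition}

On a smooth domain, $u$ is the value function for the dynamics $dX_t=a_t\,dt+\sqrt2\,dB_t$, confined to $\Omega$, with running cost $(q-1)q^{-p}|a_t|^p+f(X_t)$. The optimal feedback is $-b$, where
\begin{equation}\label{E:b}
b=q|Du|^{q-2}Du,\qquad |b|^p=q^p|Du|^q .
\end{equation}
If $X_0$ has density $m_0$, the normalized discounted occupation density (the invariant density when $\lambda=0$) solves
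\begin{equation}\label{E:FP}
\lambda m-\Delta m-\nabla\cdot(bm)=\lambda m_0,\qquad x\in\Omega .
\end{equation}
This interpretation guides the proofs, but they do not depend on it.

\subsection{Assumptions}

For $x\in\B$ and $k\ge0$, let
$$K_k(x)=\{y:\tfrac12\le|y|\le1,\ x+r_ky\notin\Omega\},\qquad\gamma_k(x)=\cp_p(K_k(x)).$$
The following conditions are in force only where we say so.

\begin{assumption}\label{A:W}
Either $p>n$, or $\displaystyle\sum_{k\ge0}2^{k(p-2)}\gamma_k(x)=\infty$ for every $x\in\B$.
\end{assumption}

\begin{assumption}\label{A:S}
Every $\varphi\in H^1_0(\Omega)$ with $D\varphi\in L^p(\Omega)$ belongs to $W^{1,p}_0(\Omega)$.
\end{assumption}

Conditions of the second kind are studied in \cite{HK}.

\subsection{Properties of Capacities}

The following facts can be found in \cite[Chapters 2, 4, 6 and 9]{AH}.

\begin{lemma}\label{L:cap}
Let $1<s<\infty$ and $\varphi\in W^{1,s}(\R^n)$.
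\begin{enumerate}
\item[1)] The capacity $\cp_s$ is countably subadditive and outer regular, and it is inner regular on Borel sets. Points have zero capacity if and only if $s\le n$.
\item[2)] The function $\varphi$ has Lebesgue points $s$-q.e., and $\cp_s\{|\varphi|>t\}\le Ct^{-s}\|\varphi\|_{W^{1,s}}^s$. There are open sets of arbitrarily small $s$-capacity on whose complements $\varphi$ restricts to a continuous function.
\item[3)] We have $\varphi\in W^{1,s}_0(\Omega)$ if and only if $\varphi=0$ $s$-q.e.\ on $\Omega^c$.
\item[4)] Each compact set $K$ carries a measure $\nu_K$ of mass $\cp_p(K)$ with $\mathbf W\nu_K\le C(n,p)$ on $\R^n$.
\item[5)] If $\sigma$ is a finite measure, then $\mathbf W\sigma<\infty$ $p$-q.e.
\end{enumerate}
\end{lemma}

\subsection{Motivating Examples}

\begin{example}
If every boundary point is regular for the Laplacian, then A\ref{A:W} and A\ref{A:S} hold. This covers Lipschitz domains and all bounded simply connected planar domains.
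\end{example}

Suppose $p\le n$ and the series in A\ref{A:W} converges at $x$. Then $\gamma_k(x)$ decays geometrically. H\"older's inequality gives $\cp_2(K_k(x))\le C\gamma_k(x)^{2/p}$, so $x$ is irregular by Wiener's criterion. Hence A\ref{A:W} holds.

Now let $\varphi$ be as in A\ref{A:S}, and let $x\in\B$ be a Lebesgue point with $\mathbf W(|D\varphi|^p)(x)<\infty$. Suppose $\varphi(x)\neq0$. The function $1-\varphi/\fint_{B(x,2r)}\varphi$ equals one $2$-q.e.\ on $\Omega^c$. Cutting it off and using Poincar\'e's inequality, we bound the condenser capacity for small $r$:
$$r^{2-n}\cp\big(\overline B(x,r)\setminus\Omega,\,B(x,2r)\big)\le Cr^{2-n}\int_{B(x,2r)}|D\varphi|^2\le C\Big(r^{p-n}\int_{B(x,2r)}|D\varphi|^p\Big)^{2/p}.$$
Since $2/p\ge q-1$, Wiener's integral converges, which is impossible. So $\varphi=0$ $p$-q.e.\ on $\Omega^c$, and A\ref{A:S} follows from Lemma \ref{L:cap}.

\begin{example}
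Let $p>n$, as is always the case in the plane. Then A\ref{A:S} holds if and only if no ball centered on $\B$ meets $\Omega^c$ in a polar set.
\end{example}

This follows from Lemma \ref{L:cap}, because functions in $W^{1,p}(\R^n)$ are continuous.

\begin{example}
Let $\Omega$ be a ball with a smooth compact submanifold $\Sigma$ of codimension $\ell\ge2$ removed. If $\ell\ge p$, then A\ref{A:W} fails. If $\ell<p$, then A\ref{A:W} holds and A\ref{A:S} fails.
\end{example}

Indeed, $\Sigma$ is polar, and it has positive $p$-capacity exactly when $\ell<p$. If $\ell<p\le n$, the numbers $\gamma_k(x)$ stay away from zero as $k\to\infty$.

\section{Potentials of Measures}\label{S:pot}

Our barriers will be perturbations of linear potentials. Fix $\lambda>0$ and a ball $Q$ containing all points within distance $2$ of $\Omega$. Let $G$ be the decaying fundamental solution of $-\Delta+\lambda$. For measures or functions on $Q$, write
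$$G\sigma(x)=\int_QG(x-y)\,d\sigma(y),\qquad I\sigma(x)=\int_Q|x-y|^{1-n}d\sigma(y).$$
For $x,z\in Q$, both $G(x-z)$ and $\int_Q|x-y|^{1-n}|y-z|^{1-n}dy$ are comparable to $|x-z|^{2-n}$, or to $\log(2\operatorname{diam}Q/|x-z|)$ if $n=2$. Hence, for $\sigma\ge0$, we have on $Q$
\begin{equation}\label{E:kernel}
cI(I\sigma)\le G\sigma\le CI(I\sigma),\qquad G\sigma+|DG\sigma|\le C_1I\sigma .
\end{equation}
We call a finite measure $\sigma\ge0$ with compact support in $Q$ \textit{tame with constant $A$} if
\begin{equation}\label{E:tame}
I\big((I\sigma)^q\big)\le A\,I\sigma\qquad\text{a.e.\ in }Q .
\end{equation}
This implies $I\sigma\in L^q(Q)$. Condition \eqref{E:tame} and its use in the next two lemmas come from \cite{HMV,KV}.

\begin{lemma}\label{L:tame}
If $\sigma$ has compact support in $Q$ and $\mathbf W\sigma\le M$ on $\R^n$, then $\sigma$ is tame with a constant depending only on $M,Q,n,q$.
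\end{lemma}

\begin{proof}
Let $\theta=q-1\in(0,1)$ and $x\in Q$. All sums below run over dyadic radii not exceeding $2\operatorname{diam}Q$. The mass of $\sigma$ is bounded in terms of $M$ and $Q$, so the numbers $\omega_j=(r_j^{p-n}\sigma(B(x,2r_j)))^\theta$ satisfy $\sum_j\omega_j\le C$. Since $t\mapsto t^\theta$ is subadditive,
$$I\big((I\sigma)^\theta\big)(x)\le C\sum_{i,j}r_i\fint_{B(x,r_i)}\big(r_j^{1-n}\sigma(B(y,r_j))\big)^\theta dy .$$
A term with $r_i\le r_j$ is at most $(r_i/r_j)\omega_j$. By Jensen's inequality, a term with $r_j<r_i$ is at most $(r_j/r_i)^\theta\omega_i$. Thus $I((I\sigma)^\theta)\le C$ on $Q$. Now multiply
$$|x-y|^{1-n}|y-z|^{1-n}\le2^{n-1}|x-z|^{1-n}\big(|x-y|^{1-n}+|y-z|^{1-n}\big)$$
by $(I\sigma(y))^\theta$ and integrate with respect to $dy\,d\sigma(z)$.
\end{proof}

\begin{lemma}\label{L:barrier}
Let $\sigma$ be tame and supported in $\Omega^c$. For every small $\varepsilon>0$ there are $w^\pm\in\cS(\Omega)$ with $\frac\varepsilon2G\sigma\le w^-\le w^+\le2\varepsilon G\sigma$ and
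$$-\Delta w^-+\lambda w^-\le-|Dw^-|^q,\qquad-\Delta w^++\lambda w^+\ge|Dw^+|^q .$$
\end{lemma}

\begin{proof}
The function $h=(I\sigma)^q$ is integrable on $Q$ and locally bounded in $\Omega$. Set $w^\pm=\varepsilon G\sigma\pm(2C_1\varepsilon)^qGh$, so that $-\Delta w^\pm+\lambda w^\pm=\pm(2C_1\varepsilon I\sigma)^q$ in $\Omega$. By \eqref{E:kernel} and \eqref{E:tame}, we have $Gh\le CG\sigma$ and $|DGh|\le CI\sigma$. As $q>1$, for small $\varepsilon$ we obtain both the stated bounds on $w^\pm$ and $|Dw^\pm|\le2C_1\varepsilon I\sigma$.
\end{proof}

The last lemma is a version, for tame measures, of Evans' classical theorem on polar sets.

\begin{lemma}\label{L:Evans}
Every compact polar set $K\subset Q$ carries a tame measure $\sigma$ with $G\sigma=\infty$ $p$-q.e.\ on $K$.
\end{lemma}

\begin{proof}
By Lemmas \ref{L:cap} and \ref{L:tame}, there is an $A$ such that $\nu_F$ is tame with constant $A$ for all compact $F\subset K$. Let $\mathcal C$ be the set of all measures on $K$ that are tame with constant $A$. It is convex, because the left side of \eqref{E:tame} is convex in $\sigma$. It is bounded, because integrating \eqref{E:tame} gives $\sigma(K)^q\le C\sigma(K)$. It is weak-$*$ closed by Fatou's lemma, because weak-$*$ convergence implies pointwise convergence of $I\sigma$ off the null set $K$. So $\mathcal C$ is compact.

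For $j\geq1$, let $L(\nu,\sigma)=\int(2\cdot4^j-G\sigma)^+d\nu$. This function is convex in $\sigma$, and it is affine and upper semicontinuous in $\nu$. Moreover $L(\nu,\nu)=0$: otherwise $\nu$ restricted to $\{G\nu\le2\cdot4^j\}$ would be a nonzero measure of finite energy on a polar set. The minimax theorem \cite{F} gives
$$\inf_{\sigma\in\mathcal C}\max_{\nu\in\mathcal C}L(\nu,\sigma)=\max_{\nu\in\mathcal C}\inf_{\sigma\in\mathcal C}L(\nu,\sigma)=0 .$$
Choose $\sigma_j\in\mathcal C$ with $L(\cdot,\sigma_j)\le1$ on $\mathcal C$. The set $F_j=K\cap\{G\sigma_j\le4^j\}$ is compact, and taking $\nu=\nu_{F_j}$ shows that $\cp_p(F_j)\le4^{-j}$. Then $\sigma=\sum_j2^{-j}\sigma_j\in\mathcal C$ satisfies $G\sigma\ge2^j$ on $K\setminus F_j$. For every $J$, the set $K\cap\{G\sigma<\infty\}$ therefore lies in $\bigcup_{j\ge J}F_j$, so it has zero capacity.
\end{proof}

\section{The Hamilton-Jacobi Equation}\label{S:HJ}

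In this section $\lambda>0$, and we consider
\begin{equation}\label{E:HJ}
\cH[u]+\lambda u=f
\end{equation}
without a boundary condition.

\subsection{The Maximal Solution}

We use three classical facts.
\begin{enumerate}
\item[(H1)] If $v$ is a subsolution and $w$ is a supersolution of \eqref{E:HJ} in a bounded open set, and $\limsup(v-w)\le0$ at its boundary, then $v\le w$ \cite{Bo}.
\item[(H2)] On a smooth bounded domain, the discounted problem has a solution \cite[Theorem II.1]{LL}. So does the Dirichlet problem for \eqref{E:HJ}, if the boundary datum belongs to $W^{2,s}$ for all $s<\infty$ (see \cite{AC,LL}).
\item[(H3)] If $v\in\cS(\Omega)$, then $\|Dv\|_{L^\infty(\Omega_j)}$ is bounded in terms of $\|\cH[v]\|_{L^\infty(\Omega_{j+1})}$, $n$, $q$ and the two domains (see \cite{Li} and \cite[Appendix]{LL}).
\end{enumerate}
By (H3) and linear theory, a locally bounded sequence $v_i$ with $\cH[v_i]$ locally bounded has a subsequence that converges in $C^1_{loc}$ and weakly in every $W^{2,s}_{loc}$.

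\begin{lemma}\label{L:max}
Equation \eqref{E:HJ} has a solution $U\ge-\|f\|_\infty/\lambda$ in $\Omega$ that lies above every subsolution. Moreover, between any subsolution $v$ and supersolution $w\ge v$ there is a solution.
\end{lemma}

\begin{proof}
Let $U^j$ solve the discounted problem on $\Omega_j$. By (H1), the $U^j$ decrease and lie above every subsolution in $\Omega$, including $-\|f\|_\infty/\lambda$. Let $U$ be their limit. For the second claim, solve the Dirichlet problem on $\Omega_j$ with datum $v$. The solutions lie between $v$ and $w$, and a subsequence converges.
\end{proof}

\subsection{Boundary Blow-Up}

\begin{theorem}\label{T:blow}
Let $x_0\in\B$. If $p>n$ or $\sum_k2^{k(p-2)}\gamma_k(x_0)=\infty$, then the maximal solution satisfies $U(x)\to\infty$ as $x\to x_0$.
\end{theorem}

\begin{proof}
Take $x_0=0$. If $p>n$, then $\Delta|x|^{2-p}=(p-2)(p-n)|x|^{-p}>0$ and $|D|x|^{2-p}|^q=(p-2)^q|x|^{-p}$. So $\varepsilon|x|^{2-p}-C$ is a subsolution for small $\varepsilon$ and large $C$.

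Let $p\le n$, so that $n\ge3$. Put $\alpha_k=\min\{1,r_k^{2-p}\gamma_k\}$ and choose $t_k\in[0,1]$ with $\alpha_k=t_kr_k^{2-p}\gamma_k$. Note that $\sum\alpha_k=\infty$. Let $\sigma_k$ be $t_kr_k^{n-p}$ times the image of $\nu_{K_k}$ under $y\mapsto r_ky$, and let $\sigma=\sum_k\sigma_k$. This measure is supported in $\Omega^c$. Since $\sigma_k$ has mass $\alpha_kr_k^{n-2}$,
$$\sigma(B(0,r))\le Cr^{n-2},\qquad G\sigma(0)\ge c\sum_k\alpha_k=\infty .$$

We claim that $\mathbf W\sigma$ is bounded. The ball $B(x,|x|/4)$ meets the supports of at most three $\sigma_k$, all with $r_k\ge|x|/4$. By scaling, radii $r\le|x|/4$ therefore contribute at most $C$ to $\mathbf W\sigma(x)$. For $r>|x|/4$ we have $\sigma(B(x,r))\le Cr^{n-2}$, so these radii contribute at most $C\int_0^1r^{(p-2)(q-1)-1}dr<\infty$.

Lemmas \ref{L:tame}, \ref{L:barrier} and \ref{L:max} now give $U\ge\frac\varepsilon2G\sigma-\|f\|_\infty/\lambda$. The result follows because $G\sigma$ is lower semicontinuous.
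\end{proof}

\section{Fokker-Planck Equation}\label{S:FP}

\subsection{Logarithmic Gradient Estimate}

The next theorem does not involve $\Omega$ or $q$.

\begin{theorem}\label{T:FP}
Let $1<s<\infty$. Let $m$ be a Borel probability measure on $\R^n$, $b\in L^s(m;\R^n)$ and $\beta\in L^\infty(m)$, and suppose that
$$\Delta m+\nabla\cdot(bm)=\beta m$$
in the sense of distributions. Then $m$ has a density with $m^{1/s}\in W^{1,s}(\R^n)$, and
$$s\|D(m^{1/s})\|_{L^s}=\Big\|\frac{Dm}m\Big\|_{L^s(m)}\le C(n,s)\Big(\|b\|_{L^s(m)}+\|\beta\|_\infty^{1/2}\Big).$$
\end{theorem}

\begin{proof}
\textit{Step 1: Regularization.} Convolve $m$, $bm$ and $\beta m$ with a Gaussian $g_\varepsilon$. This gives an equation of the same form for $m_\varepsilon=m*g_\varepsilon$. By Jensen's inequality, the norms of the coefficients do not increase, and
$$\int|Dm_\varepsilon|^sm_\varepsilon^{1-s}\le\int|Dg_\varepsilon|^sg_\varepsilon^{1-s}<\infty .$$
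A uniform bound for $m_\varepsilon^{1/s}$ in $W^{1,s}$ passes to the limit by Rellich's theorem. So we may assume that the data are smooth, that $m>0$, and that $a=Dm/m$ belongs to $L^s(m)$.

Let $\kappa=\|\beta\|_\infty^{1/2}$ and
$$\mathcal Mb(x)=\sup_{r>0}\frac1{m(B(x,r))}\int_{B(x,r)}|b|\,dm .$$
Since the balls are centered, $\|\mathcal Mb\|_{L^s(m)}\le C(n,s)\|b\|_{L^s(m)}$ with no condition on $m$ \cite[Theorem 2.19]{Ma}. Fix $\delta\in(0,1)$ and $t>\kappa/\delta$, and put $R=1/t$. We call $x$ \textit{good} if $\mathcal Mb(x)\le\delta t$. In Steps 2--4, constants depend only on $n$.

\textit{Step 2: Averages at good points.} Let $\overline m(x,r)=\fint_{B(x,r)}m$. Testing the equation with $\frac12(r^2-|y-x|^2)^+$ gives
$$\partial_r\overline m(x,r)=\fint_{B(x,r)}Dm\cdot\frac{y-x}r\,dy=\fint_{B(x,r)}\Big(\beta\,\frac{r^2-|y-x|^2}{2r}-b\cdot\frac{y-x}r\Big)m\,dy .$$
If $x$ is good and $r\le R$, then $|\partial_r\log\overline m|\le2t$, so
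\begin{equation}\label{E:avg}
e^{-2}m(x)\le\overline m(x,r)\le e^2m(x).
\end{equation}
If $x$ and $y$ are both good and $|x-y|\le R/2$, then $B(y,R/2)\subset B(x,R)$ and vice versa. Hence
\begin{equation}\label{E:harnack}
C^{-1}m(x)\le m(y)\le Cm(x).
\end{equation}

\textit{Step 3: A local representation.} Fix a good point $x$ and write $B_r=B(x,r)$. Let $N$ be the fundamental solution of $\Delta$, and set $V=bm-DN*(\beta m1_{B_R})$. Then $\Delta m+\nabla\cdot V=0$ in $B_R$. By \eqref{E:avg}, for $r\le R$,
\begin{equation}\label{E:V}
\fint_{B_r}|V|\le C\delta t\,m(x)+C\kappa^2\int_{B_R}|x-z|^{1-n}m(z)\,dz\le C\delta t\,m(x).
\end{equation}
The function $h=m+\sum_i\partial_iN*(V_i1_{B_R})$ is harmonic in $B_R$, and $\fint_{B_R}|h|\le Cm(x)$. Therefore
\begin{equation}\label{E:rep}
Dm=T(V1_{B_R})+Dh,\qquad|Dh|\le Ct\,m(x)\quad\text{in }B_{R/2},
\end{equation}
where $T=-D\Delta^{-1}\nabla\cdot$ is a matrix of second-order Riesz transforms. Recall that $T$ is of weak type $(1,1)$ \cite[Chapter II]{St}.

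\textit{Step 4: A level set inequality.} Let $E_t$ be the set of good points at which $|a|>Kt$, with $K=K(n)$ to be chosen. Let $\eta_r$ be a standard mollifier supported in $B(0,r)$, and let $x\in E_t$. Integration by parts and \eqref{E:avg} give $|\eta_{R/4}*Dm(x)|\le K_0t\,m(x)$ for some $K_0=K_0(n)>0$. If $K>K_0$, then by continuity there is $r\in(0,R/4]$ with
\begin{equation}\label{E:stop}
|\eta_r*Dm(x)|=K_0t\,m(x).
\end{equation}
Together with \eqref{E:avg}, this gives $\int_{B_r}|a|\,dm\ge2\theta t\,m(B_r)$ for some $\theta=\theta(n)>0$. Thus
\begin{equation}\label{E:charge}
m(B_r)\le\frac1{\theta t}\int_{B_r\cap\{|a|>\theta t\}}|a|\,dm .
\end{equation}

Write $Dm=T(V1_{B_{2r}})+g$ in $B_r$. By \eqref{E:V} and \eqref{E:rep},
$$\operatorname*{osc}_{B_r}g\le Cr\int_{B_R\setminus B_{2r}}\frac{|V(z)|}{|z-x|^{n+1}}dz+Ct\,m(x)\le Ct\,m(x).$$
The kernel of $\eta_r*T$ is bounded by $Cr^{-n}$, so $|\eta_r*T(V1_{B_{2r}})(x)|\le Ct\,m(x)$. By \eqref{E:stop}, $\eta_r*g(x)$ satisfies a bound of the same form. Hence $|g|\le Ct\,m(x)$ in $B_r$, with $C$ independent of $K$.

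By \eqref{E:harnack}, we can now fix $K$ so large that $|T(V1_{B_{2r}})|>t\,m(x)$ a.e.\ on $E_t\cap B_r$. The weak type inequality and \eqref{E:V} give $|E_t\cap B_r|\le C\delta|B_r|$. Using \eqref{E:avg} and \eqref{E:harnack} again, we get $m(E_t\cap B_r)\le C\delta\,m(B_r)$. By Besicovitch's theorem, $E_t$ is covered by a family of these balls with bounded overlap. Summing \eqref{E:charge} over the family yields
$$m(E_t)\le\frac{C\delta}t\int_{\{|a|>\theta t\}}|a|\,dm .$$

\textit{Step 5: Integration.} For $t>\kappa/\delta$ we have $\{|a|>Kt\}\subset E_t\cup\{\mathcal Mb>\delta t\}$. Integrating against $st^{s-1}dt$ gives
$$K^{-s}\int|a|^sdm\le\Big(\frac\kappa\delta\Big)^s+\delta^{-s}\int(\mathcal Mb)^sdm+C(n,s)\,\delta\int|a|^sdm .$$
For $\delta=\delta(n,s)$ small, the last term is absorbed on the left.
\end{proof}

\subsection{The Optimal Density}

We can now prove the substitute for the relation $m\approx d^p$ of \cite{GR,PR}.

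\begin{lemma}\label{L:density}
Assume A\ref{A:S} holds. Let $u$ solve the discounted or the ergodic problem, let $b$ be given by \eqref{E:b}, and let $m_0\in C^\infty_c(\Omega)$ be a probability density. Then there is $0\le\varphi\in W^{1,p}_0(\Omega)$ such that $m=\varphi^p$ is a probability density, $b\in L^p(m)$, and \eqref{E:FP} holds in the sense of distributions.
\end{lemma}

\begin{proof}
We may assume $\operatorname{supp}m_0\subset\Omega_1$. Let $\tau=\lambda$ in the discounted case and $\tau\in(0,1]$ in the ergodic case, and put $\mathcal L=\tau-\Delta+b\cdot D$. Since $b$ is bounded on $\Omega_j$, the operator $\mathcal L:H^1_0(\Omega_j)\to H^{-1}(\Omega_j)$ is invertible and obeys the maximum principle \cite[Theorems 8.1 and 8.3]{GT}. Let $m_j\in H^1_0(\Omega_j)$ solve $\mathcal L^*m_j=\tau m_0$. By duality, $m_j\ge0$ increases with $j$, and $m_j/\tau$ decreases with $\tau$. The weak Harnack inequality \cite[Theorem 8.18]{GT} then gives $m_j\ge c\tau$ on $\operatorname{supp}m_0$, with $c$ independent of $j$ and $\tau$.

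If $\xi\in\cS(\Omega)$ and $\xi\ge0$ on $\partial\Omega_j$, then
\begin{equation}\label{E:dual}
\int(\mathcal L\xi)m_j\le\tau\int\xi m_0 .
\end{equation}
To see this, subtract from $\xi$ the solution of $\mathcal L\xi'=0$ with the same boundary values, which is nonnegative. Taking $\xi=1$ gives $\int m_j\le1$. Next, $u$ is bounded below, so
$$\mathcal Lu=(q-1)|Du|^q+f-\rho+(\tau-\lambda)u\ge(q-1)|Du|^q-C .$$
Take $\xi=u-M_j$, where $M_j=\min_{\partial\Omega_j}u\to\infty$. We get
$$(q-1)\int|Du|^qm_j+\tau M_j\Big(1-\int m_j\Big)\le C .$$
Thus $m=\lim m_j$ is a probability density, and $\int|b|^pm\le C$ uniformly in $\tau$.

For $\xi\in C^\infty_c(\R^n)$, apply \eqref{E:dual} to $\|\xi\|_\infty\pm\xi$ and let $j\to\infty$. The constants cancel, since $m$ and $m_0$ have the same mass. So $m$, extended by zero, satisfies
$$\Delta m+\nabla\cdot(bm)=\tau(m-m_0)\qquad\text{in }\R^n .$$
The right side has the form $\beta m$ with $|\beta|\le\tau+\|m_0\|_\infty/c$. By Theorem \ref{T:FP}, $\varphi=m^{1/p}$ is bounded in $W^{1,p}(\R^n)$, uniformly in $\tau$.

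Testing the equation for $m_j$ with $\log(1+m_j)$ gives
$$\int\frac{|Dm_j|^2}{1+m_j}\le\int|b|^2m_j+2\tau\|m_0\|_\infty\le C .$$
Hence $y=\sqrt{1+m}-1\in H^1_0(\Omega)$. For $\varepsilon>0$, $(\varphi-\varepsilon)^+$ is a Lipschitz function of $y$ that vanishes at $y=0$, so it also lies in $H^1_0(\Omega)$. Letting $\varepsilon\to0$ gives $\varphi\in H^1_0(\Omega)$, and A\ref{A:S} gives $\varphi\in W^{1,p}_0(\Omega)$.

This settles the discounted case. In the ergodic case, let $\tau\to0$. A subsequence of the functions $\varphi$ converges weakly in $W^{1,p}_0(\Omega)$ and strongly in $L^p$. The limit has the required properties, by Fatou's lemma and the local boundedness of $b$.
\end{proof}

\section{A Priori Estimates}\label{S:AP}

Here we compare a subsolution with a fixed control, as in \cite[Section 5]{GR}. The control $pD\varphi/\varphi$ has invariant density proportional to $\varphi^p$ and cost proportional to $\int|D\varphi|^p$. The comparison amounts to testing the equation with $\varphi^p$.

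\begin{lemma}\label{L:trace}
Let $v\in\cS(\Omega)$ satisfy $\cH[v]\le M$, where $M\ge0$. For every $\varphi\in W^{1,p}_0(\Omega)$,
\begin{equation}\label{E:trace}
\int_\Omega\Big(\frac12|Dv|^q+M-\cH[v]\Big)|\varphi|^p\le C\int_\Omega|D\varphi|^p+M\int_\Omega|\varphi|^p .
\end{equation}
Furthermore, for every $g\in C^1(\R^n)$,
\begin{equation}\label{E:ibp}
\int_\Omega Dv\cdot D(g|\varphi|^p)=\int_\Omega\big(\cH[v]-|Dv|^q\big)g|\varphi|^p,
\end{equation}
and all terms are absolutely integrable.
\end{lemma}

\begin{proof}
For $\varphi\in C_c^\infty(\Omega)$, \eqref{E:ibp} is an integration by parts. Taking $g=1$ and using
\begin{equation}\label{E:young}
p|Dv||\varphi|^{p-1}|D\varphi|\le\tfrac12|Dv|^q|\varphi|^p+C|D\varphi|^p
\end{equation}
gives \eqref{E:trace}, which extends to $W^{1,p}_0(\Omega)$ by Fatou's lemma. If $\varphi_i\to\varphi$ in $W^{1,p}_0(\Omega)$, then by \eqref{E:trace} the convergence also holds in $L^p$ with weight $|Dv|^q+|\cH[v]|$. In particular, $|\varphi_i|^{p-2}\varphi_iDv$ converges in $L^q$. So \eqref{E:ibp} passes to the limit.
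\end{proof}

We now prove the converse of Theorem \ref{T:blow}. The difficulty is that $\Omega$ need not support a Poincar\'e inequality. We therefore average $v$ only over points that are joined to most other points by segments in $\Omega$.

\begin{theorem}\label{T:thin}
Let $p\le n$ and $x_0\in\B$, and suppose $\sum_k2^{k(p-2)}\gamma_k(x_0)<\infty$. If $v\in\cS(\Omega)$ and $\cH[v]$ is bounded above, then $\liminf_{x\to x_0}v(x)<\infty$.
\end{theorem}

\begin{proof}
Take $x_0=0$. Let $B_k=B(0,r_k)$, and let $\mu_k$ be the uniform probability measure on $B_k$.

\textit{Step 1: The fixed control.} For $k\ge0$, choose a Lipschitz function $\psi_k\ge0$, supported in $\{r_k/4\le|x|\le2r_k\}$, with $\psi_k\ge1$ on $r_kK_k$ and
$$\int\big(|D\psi_k|^p+r_k^{-p}\psi_k^p\big)\le Cr_k^{n-p}(\gamma_k+r_k^p).$$
Then $\psi=\sum_k\psi_k\in W^{1,p}(\R^n)$ is locally Lipschitz away from $0$, and $\psi\ge1$ on $B_0\setminus(\Omega\cup\{0\})$. Put $\varepsilon_k=\fint_{B_k}(\psi^p+r_k^p|D\psi|^p)$. Since $n\ge3$,
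\begin{equation}\label{E:eps}
\sum_kr_k^{2-p}\varepsilon_k\le C\sum_jr_j^{n-p}(\gamma_j+r_j^p)\sum_{k\le j+2}r_k^{2-n}\le C\sum_jr_j^{2-p}(\gamma_j+r_j^p)<\infty .
\end{equation}
Let $\varphi=\zeta\min\{1,(2-4\psi)^+\}$, where $\zeta\in C^\infty_c(B_0;[0,1])$ equals $1$ on $B_1$. Since $\cp_p(\{0\})=0$, Lemma \ref{L:cap} gives $\varphi\in W^{1,p}_0(\Omega)$. Define
$$\Phi=\varphi^pDv,\qquad e_k=r_k\Big(\fint_{B_k}|Dv|^q\varphi^p\Big)^{1/q},$$
with $Dv$ set equal to zero outside $\Omega$. By \eqref{E:trace}, each $e_k$ is finite.

\textit{Step 2: Random segments.} Let $g_k\in C^1(\R^n)$ be the decaying solution of $-\Delta g_k=\mu_{k+1}-\mu_k$. It is radial, and
\begin{equation}\label{E:g}
cr_k^{2-n}1_{B_{k+1}}\le g_k\le Cr_k^{2-n}1_{B_k}.
\end{equation}
Let $\ell(x,y)=\int_0^1\Phi((1-s)x+sy)\cdot(y-x)\,ds$. Fix $k\ge1$, and let $X,Y$ be independent, each with law $\mu_k$ or $\mu_{k+1}$. For every $s\in[0,1]$, the point $Z_s=(1-s)X+sY$ has density at most $Cr_k^{-n}1_{B_k}$. Hence
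\begin{equation}\label{E:ell}
E|\ell(X,Y)|^q\le Ce_k^q .
\end{equation}
Say that $x\in B_1$ \textit{sees} $y\in B_1$ if the segment $[x,y]$ avoids $0$ and $\psi\le\frac14$ on it. In that case the segment lies in $\Omega$, and $\ell(x,y)=v(y)-v(x)$. Almost surely, $\max_{[X,Y]}\psi\le\psi(X)+2r_k\int_0^1|D\psi(Z_s)|\,ds$. By Chebyshev's inequality,
\begin{equation}\label{E:see}
P(X\text{ does not see }Y)\le C\varepsilon_k .
\end{equation}

From now on, $X$ has law $\mu_k$ and $Y$ has law $\mu_{k+1}$. The functional $\Psi\mapsto E\int_0^1\Psi(Z_s)\cdot(Y-X)\,ds$ is integration against a bounded vector field. This field is radial by symmetry, and taking $\Psi$ to be a gradient shows that it has the same divergence as $Dg_k$. So it equals $Dg_k$, and
\begin{equation}\label{E:flux}
E\,\ell(X,Y)=\int\Phi\cdot Dg_k .
\end{equation}

\textit{Step 3: Averages of $v$.} Let $S_k\subset\Omega$ be the set of $x\in B_k$ such that
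$$\mu_k\{y:x\text{ does not see }y\}\le2^{-n-2}.$$
By \eqref{E:see}, $\mu_k(B_k\setminus S_k)\le C\varepsilon_k$. Since $\varepsilon_{k+1}\le2^n\varepsilon_k$, the event $\mathcal E=\{X\in S_k,\ Y\in S_{k+1}\}$ has probability at least $1-C\varepsilon_k$. We consider only $k$ so large that this exceeds $\frac12$ and $\varepsilon_k\le1$.

If $x\in S_k$ and $y\in S_{k+1}$, the points seen by both have $\mu_{k+1}$-measure at least $\frac12$. Therefore
$$|v(y)-v(x)|^q\le C\int\big(|\ell(x,z)|^q+|\ell(z,y)|^q\big)\,d\mu_{k+1}(z).$$
By \eqref{E:ell}, the variable $\Theta=(v(Y)-v(X))1_{\mathcal E}$ satisfies $E|\Theta|^q\le Ce_k^q$. In particular, $v$ has a finite mean $M_k$ over $S_k$, and $M_{k+1}-M_k=E\Theta/P(\mathcal E)$. Now $\Theta=\ell(X,Y)$ outside an event of probability at most $C\varepsilon_k$. H\"older's inequality and \eqref{E:flux} give
\begin{equation}\label{E:incr}
M_{k+1}-M_k\le\int\Phi\cdot Dg_k+C\varepsilon_k^{1/p}e_k .
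\end{equation}

\textit{Step 4: Summation.} Apply \eqref{E:ibp} with $g=g_k$. By \eqref{E:young} and \eqref{E:g},
$$\int\Phi\cdot Dg_k\le\int g_k\Big(C+C|D\varphi|^p-\frac12|Dv|^q\varphi^p\Big)\le Cr_k^2+Cr_k^{2-p}\varepsilon_k-c_1r_{k+1}^{2-q}e_{k+1}^q$$
for some $c_1>0$. Since $\frac{2-p}p+\frac{2-q}q=0$, Young's inequality bounds the last term in \eqref{E:incr} by $c_1r_k^{2-q}e_k^q+Cr_k^{2-p}\varepsilon_k$. Thus
$$M_{k+1}+c_1r_{k+1}^{2-q}e_{k+1}^q\le M_k+c_1r_k^{2-q}e_k^q+C\big(r_k^2+r_k^{2-p}\varepsilon_k\big).$$
By \eqref{E:eps}, the means $M_k$ are bounded above. As $S_k\subset B_k\cap\Omega$, the theorem follows.
\end{proof}

\section{Existence and Uniqueness Results}\label{S:main}

\subsection{Existence of Solutions}

\begin{theorem}\label{T:exist}
Let $\Omega$ be any bounded domain and $f\in L^\infty(\Omega)$. For each $\lambda>0$, the discounted problem has a solution if and only if A\ref{A:W} holds. The same is true of the ergodic problem.
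\end{theorem}

\begin{proof}
A solution of either problem is bounded below, so $\cH[u]$ is bounded above. Theorem \ref{T:thin} then shows that A\ref{A:W} is necessary. If A\ref{A:W} holds, the maximal solution $U_\lambda$ solves the discounted problem by Theorem \ref{T:blow}.

For the ergodic problem we let $\lambda\to0$, following \cite{LL}. Let $\lambda\le\frac12$. On a ball $B(y,r)\subset\subset\Omega$, the function $z=A(r^2-|x-y|^2)^{2-p}$ satisfies $\cH[z]\ge-C$ if $A$ is large. By (H1), $U_\lambda\le z+C/\lambda$ there. So $\lambda U_\lambda$ is locally bounded, uniformly in $\lambda$. Fix $x_0\in\Omega$, and set $v_\lambda=U_\lambda-U_\lambda(x_0)$ and $\rho_\lambda=\lambda U_\lambda(x_0)$. By (H3), the $v_\lambda$ are locally bounded, and a subsequence of $(v_\lambda,\rho_\lambda)$ converges to a pair with $\cH[u]+\rho=f$.

It remains to check the boundary condition. Let $w\ge0$ solve the discounted problem with $\lambda=1$ and $f=0$. Choose $M\ge2\|f\|_\infty+2\sup_\lambda|\rho_\lambda|$, and then $C_2\geq0$ such that $v_\lambda\ge M-C_2$ on the compact set $\{w\le M\}$ for all $\lambda$. The function $w-C_2+U_\lambda(x_0)$ is a subsolution of \eqref{E:HJ} in $\{w>M\}$, and it lies below $U_\lambda$ on $\{w\le M\}$. Compare it on $\Omega_j\cap\{w>M\}$ with the function $U^j\ge U_\lambda$ from the proof of Lemma \ref{L:max}, and let $j\to\infty$. This gives $v_\lambda\ge w-C_2$ in $\Omega$, and hence $u\ge w-C_2$.
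\end{proof}

\subsection{Uniqueness of Solutions}

As in \cite{GR,PR}, we test the Fokker-Planck equation of one solution with another solution.

\begin{theorem}\label{T:uniq}
Assume A\ref{A:S} holds. Then the discounted problem has at most one solution. Any two solutions of the ergodic problem have the same $\rho$, and their value functions differ by a constant.
\end{theorem}

\begin{proof}
Let $(u,\rho)$ and $(v,\rho')$ solve \eqref{E:main} with the same $\lambda$, where $\rho=\rho'=0$ if $\lambda>0$. Let $m=\varphi^p$ be given by Lemma \ref{L:density} for $u$ and an arbitrary $m_0$. By \eqref{E:trace}, $Dv\in L^q(m)$. So $|Dv||Dm|$ and $|Dv||b|m$ are integrable.

The function $\min\{v,k\}-k$ is Lipschitz with compact support in $\Omega$, so it is a test function for \eqref{E:FP}. Since $m$ and $m_0$ have the same mass, letting $k\to\infty$ gives
$$\lambda\int vm_0=\lambda\int vm+\int Dv\cdot Dm+\int(b\cdot Dv)m ,$$
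where the terms containing $\lambda$ are absent in the ergodic case. Applying \eqref{E:ibp} with $g=1$, we obtain
$$\lambda\int vm_0+\rho'=\int\big(f-|Dv|^q+b\cdot Dv\big)m .$$
The same identity holds for $(u,\rho)$. Subtracting and using convexity,
\begin{equation}\label{E:gap}
\lambda\int(u-v)m_0+\rho-\rho'=\int\big(|Dv|^q-|Du|^q-b\cdot(Dv-Du)\big)m\ge0 .
\end{equation}

If $\lambda>0$, this gives $u\ge v$, since $m_0$ is arbitrary. By symmetry, $u=v$. If $\lambda=0$, symmetry gives $\rho=\rho'$, so the integral on the right of \eqref{E:gap} vanishes. As $b$ is locally bounded, $m$ is continuous and positive in $\Omega$ by local regularity and Harnack's inequality \cite[Chapters 1 and 3]{BKRS}. Strict convexity then yields $Du=Dv$.
\end{proof}

Finally, we show that A\ref{A:S} cannot be weakened.

\begin{theorem}\label{T:nonuniq}
Assume A\ref{A:W} holds and A\ref{A:S} fails. Then, for every $\lambda>0$ and $f\in L^\infty(\Omega)$, the discounted problem has more than one solution.
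\end{theorem}

\begin{proof}
Suppose, to the contrary, that the maximal solution $U$ is the only solution.

\textit{Step 1: Splitting the boundary.} By Lemma \ref{L:cap}, after scaling and truncation there is $\varphi\in H^1_0(\Omega)\cap W^{1,p}(\R^n)$ with $0\le\varphi\le1$ and
$$\alpha=\cp_p(\{\varphi=1\}\setminus\Omega)>0 .$$
Choose an open set $O_1$ of small $p$-capacity that contains the non-Lebesgue points of $\varphi$ and off which $\varphi$ is continuous. The set $K=\{\varphi\ge\frac12\}\setminus(\Omega\cup O_1)$ is compact, and it is polar because $\varphi\in H^1_0(\Omega)$. Let $\sigma$ be given by Lemma \ref{L:Evans}, and let $O_2$ be an open set of small $p$-capacity containing $K\cap\{G\sigma<\infty\}$. Then $O=O_1\cup O_2\cup\{\varphi<\frac12\}$ is open, and
\begin{equation}\label{E:rest}
G\sigma=\infty\quad\text{on }\B\setminus O .
\end{equation}

If the two capacities are small enough, there is $\psi\in W^{1,p}(\R^n;[0,1])$ with $\psi=1$ on $O_1\cup O_2$ and $\cp_p\{\psi>\frac12\}<\alpha$. Put $\chi=(2\varphi-1)^+(1-\psi)\in W^{1,p}(\R^n)$. This function vanishes a.e.\ on $O$ and a.e.\ outside $\Omega$. By Lemma \ref{L:cap}, there is a compact set $F\subset\B$ of positive $p$-capacity consisting of Lebesgue points of $\chi$ at which $\chi\ge\frac12$.

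\textit{Step 2: A solution that blows up on $\B\cap O$.} Extend $f$ by zero, and let $U_i$ be the maximal solution on the domain
$$\Omega^i=\Omega\cup\{x:\operatorname{dist}(x,\B\setminus O)<1/i\}.$$
These domains decrease, so $U_i\le U_{i+1}\le U$ in $\Omega$. Hence $U_i$ converges in $C^1_{loc}(\Omega)$ to a solution $V$ of \eqref{E:HJ}. Near any point of $\B\cap O$, the domain $\Omega^i$ coincides with $\Omega$ for large $i$. By Theorem \ref{T:blow}, $V\to\infty$ at every such point.

Put $\widetilde U_i=U_i+1+\|f\|_\infty/\lambda\ge1$, and define $\widetilde V$ likewise. Since $\chi$ has compact support in $\Omega^i$, we may test the equation for $U_i$ with $\min\{\widetilde U_i/t,1\}\chi^p$. Using \eqref{E:young} and then Fatou's lemma as $i\to\infty$, we get
\begin{equation}\label{E:noflux}
\frac1t\int_{\Omega\cap\{\widetilde V<t\}}|DV|^2\chi^p\le C\int_\Omega\min\{\widetilde V/t,1\}\big(\chi^p+|D\chi|^p\big)\longrightarrow0\quad\text{as }t\to\infty .
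\end{equation}

\textit{Step 3: Use of uniqueness.} Let $w^\pm$ be given by Lemma \ref{L:barrier} for $\sigma$. By convexity, $|2DV+Dw^+|^q\ge2|DV|^q-|Dw^+|^q$. So, for a large $C$ independent of $\varepsilon$,
$$\tfrac12(V+w^-)-C\qquad\text{and}\qquad2V+w^++C$$
are an ordered subsolution and supersolution of \eqref{E:HJ}. The subsolution tends to infinity on all of $\B$, by Step 2 and \eqref{E:rest}. The solution between them given by Lemma \ref{L:max} must therefore be $U$. Letting $\varepsilon\to0$, we find
$$U\le2V+C .$$
In particular, $V\to\infty$ on all of $\B$. Now let $P=G\nu_F$. Lemmas \ref{L:tame} and \ref{L:barrier} and the maximality of $U$ give $U\ge cP-C$. Hence $P\le C\widetilde V$ in $\Omega$.

\textit{Step 4: Contradiction.} By \eqref{E:kernel}, $P\in W^{1,q}(Q)$. We also have $\int_{\Omega\cap\{P<t\}}|DP|^2\le t\,\nu_F(F)$, as one sees by mollifying $\nu_F$ and testing with $\min\{P,t\}$. The function $(1-\widetilde V/t)^+\chi^p$ has compact support in $\Omega$, where $-\Delta P+\lambda P=0$. Therefore
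$$\int_\Omega\Big(1-\frac{\widetilde V}t\Big)^+\big(DP\cdot D(\chi^p)+\lambda P\chi^p\big)=\frac1t\int_{\Omega\cap\{\widetilde V<t\}}\chi^p\,DV\cdot DP .$$
Since $\{\widetilde V<t\}\subset\{P<Ct\}$, the Cauchy-Schwarz inequality and \eqref{E:noflux} show that the right side tends to zero as $t\to\infty$. By dominated convergence, the left side tends to
$$\int_{\R^n}\big(DP\cdot D(\chi^p)+\lambda P\chi^p\big)=\int\chi^p\,d\nu_F\ge2^{-p}\cp_p(F)>0 ,$$
where the equality follows by mollifying $\chi^p$. This is a contradiction.
\end{proof}

\end{document}
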